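\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\req}[1]{(\ref{#1})}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nact}{n_{\rm act}}

\begin{document}

\title{Exact stationary states of on-line minority games with finite score memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the stationary states of the on-line grand-canonical minority game in the thermodynamic limit, for any rate at which scores are forgotten. The scores behave as in an equilibrium system with a convex energy, at a temperature equal to half the volatility. This gives three closed equations for the volatility, the predictability and the distribution of trading frequencies. We deduce a sharp criterion for power-law tails of returns in the infinite system, and show that quiet and turbulent stationary states can coexist. For the original minority game we obtain the volatility in the symmetric phase, including the limit of long memory.
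\end{abstract}

\maketitle

\section{Introduction}

The minority game (MG) \cite{CZ97} owes much of its interest to being solvable. When agents never forget their payoffs, its ergodic phase is described exactly by replicas \cite{CMZ} and by generating functionals \cite{HC,CH}. Discounting the scores at a rate $\lambda$, as first done in \cite{MMRZ}, removes the linear growth of scores on which these solutions rely. Challet, De Martino, Marsili and P\'erez Castillo \cite{CDMP} (see also \cite{CDM04}) studied the grand-canonical MG (GCMG) \cite{CM03} with such a finite score memory. Their simulations showed that no agent stays frozen and that fat-tailed returns survive. They found neither a function minimized by the dynamics nor a way to close the dynamical equations, and concluded that existing methods do not describe the stationary state.

Later progress came from simpler models: games without public information \cite{MCZ}, a game with two types of agents \cite{CDM08}, and a spherical GCMG \cite{BRG}. The last work singles out finite memory and the non-ergodic phase as remaining challenges of MG theory. To our knowledge, both have stayed open for the unmodified game.

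Here we solve the on-line game for every $\lambda>0$. The missing function exists, but it depends on the discounted past returns, and the dynamics samples it at a finite temperature instead of minimizing it. The main result is the set of Eqs.~\req{main1}--\req{main3}. Two of its consequences change the picture drawn from simulations. First, power-law tails, which are a finite-size effect at $\lambda=0$ \cite{CM03}, persist in the infinite system under the explicit condition \req{crit}. Second, finite memory does not always make the stationary state of the infinite system unique.

Several ingredients have precedents. Marsili and Challet \cite{MC01} proposed a Gibbs measure for $\lambda=0$, with a temperature proportional to the volatility. It rested on approximating the noise strength as the same for all patterns, and was evaluated by Monte Carlo or for small learning rates. Coolen and Heimel \cite{CH} derived the exact effective process of the on-line MG at $\lambda=0$ and explained why a diffusion can reproduce it. A similar equivalence is known for stochastic gradient descent on least squares \cite{PPAP,FW}. Power laws from multiplicative feedback go back to Kesten \cite{Kesten}, and have been linked to learning in \cite{PP,GSZ}.

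Sec.~II defines the model. Sec.~III derives the solution by saddle-point evaluation of the generating functional and by the replica method. It is exact in the sense usual for MGs, and is not a mathematically rigorous proof. Secs.~IV and V deduce the results on tails and on coexistence with no further approximation, and Sec.~VI concludes. The Appendix treats the original MG.

\section{Definition of the model}

There are $N_s=n_sP$ speculators, $N_p=n_pP$ producers and $P$ information patterns, with $n_s,n_p>0$. Each agent holds a fixed strategy with independent, equiprobable entries $a_i^\mu=\pm1$. Producers always trade. Speculator $i$ trades when $n_i=\Theta(y_i)$ equals one, where $y_i$ is a score. At step $t$ a pattern $\mu(t)$ is drawn uniformly, and the excess demand is $A(t)=\sqrt P\,r^{\mu(t)}$, with
\begin{equation}\label{r}
r^\mu=b^\mu+\frac1{\sqrt P}\sum_{i=1}^{N_s}a_i^\mu n_i .
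\end{equation}
We call $r^\mu$ the return. The producers' part $b^\mu$ is, for large $P$, Gaussian with variance $n_p$. Scores evolve as in \cite{CDMP}:
\begin{equation}
y_i(t+1)=\Big(1-\frac\lambda P\Big)y_i(t)-\frac{a_i^{\mu(t)}A(t)}P-\frac\epsilon P .
\end{equation}
The initial scores are drawn from a smooth density, independently of the strategies.

Following \cite{CH}, we give the steps independent exponential durations of mean $1/P$. The resulting time $\tau$ differs from $t/P$ by $O(P^{-1/2})$. Pattern $\mu$ then occurs at the points of its own Poisson process of unit rate. If $S^\mu(\tau)$ is the sum of delta functions at these points,
\begin{equation}\label{dyn}
\dot y_i=-\lambda y_i-\epsilon+h_i-\frac1{\sqrt P}\sum_\mu a_i^\mu j^\mu,
\qquad j^\mu(\tau)=r^\mu(\tau^-)S^\mu(\tau).
\end{equation}
The fields $h_i$ serve only to define responses.

An over-line denotes the average over patterns. The volatility is $\sigma^2=\ovl{\avg{r^2}}=\avg{A^2}/P$, and the stationary predictability is $H=\ovl{\avg r^2}$. Speculator $i$ trades with frequency $\phi_i=\avg{n_i}$. We write $\phi$ and $c$ for the averages of $\phi_i$ and $\phi_i^2$ over speculators, $\nact=n_s\phi$, and $\theta=\epsilon/\lambda$. The limit $P\to\infty$ is taken first. A stationary state is a long-time regime in which $\sigma^2(\tau)$ tends to a positive constant.

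\section{Stationary state with $\lambda>0$}

\subsection{Dynamical approach}

We treat the game together with a \emph{thermal model}. This obeys Eq.~\req{dyn} with $j^\mu=r^\mu+\xi^\mu$, where the $\xi^\mu$ are independent Gaussian white noises of intensity $2T(\tau)$. In both models $j^\mu$ depends only on $r^\mu$ and on a noise private to pattern $\mu$, so one calculation covers both.

Enforce \req{dyn} and \req{r} with conjugate fields $\hat y_i$ and $\hat r^\mu$. The exponent of the generating functional is
\begin{equation}
\ii\sum_i\int\hat y_i(\dot y_i+\lambda y_i+\epsilon-h_i)
+\ii\sum_\mu\int\hat r^\mu(r^\mu-b^\mu)
+\frac{\ii}{\sqrt P}\sum_{i,\mu}a_i^\mu\int(\hat y_ij^\mu-n_i\hat r^\mu).
\end{equation}
To leading order in $P$, averaging over strategies replaces the last term by
\[
-\frac1{2P}\sum_{i,\mu}\Big[\int(\hat y_ij^\mu-n_i\hat r^\mu)\Big]^2 .
\]
This is $P$ times a bilinear form in the two-time agent averages of $nn$, $n\hat y$, $\hat y\hat y$ and pattern averages of $\hat r\hat r$, $j\hat r$, $jj$. These six functions are fixed by a saddle point. As in \cite{CH}, normalization makes the averages of $\hat y\hat y$ and $\hat r\hat r$ vanish, and the mixed averages are $\ii$ times response functions.

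Each agent therefore acquires the terms $-\frac12\hat yL\hat y+\ii\hat yRn$, and each pattern the terms $-\frac{n_s}2\hat rC\hat r+\ii\hat rGj$, where products denote integrals over time. These describe an effective agent and an effective pattern,
\begin{align}
\dot y&=-\lambda y-\epsilon+h-Rn+\zeta, & \avg{\zeta\zeta}&=L,\label{agent}\\
r&=u-Gj, & \avg{uu}&=n_p+n_sC.\label{pattern}
\end{align}
Here $\zeta$ and $u$ are centred Gaussian processes, and $u$ is independent of the private noise. The kernels are determined by
\begin{equation}
C=\avg{nn},\qquad G=n_s\frac{\delta\avg n}{\delta h},\qquad
L=\avg{jj},\qquad R=\frac{\delta\avg j}{\delta u}.
\end{equation}

The key fact is that \req{pattern} is linear. In the game, write $j=r+\xi$ with $\xi(\tau)=r(\tau^-)[S(\tau)-1]$. Poisson increments are independent of the past and of $u$, so
\begin{equation}
\avg{\xi|u}=0,\qquad\avg{\xi(\tau)\xi(\tau')}=\sigma^2(\tau)\delta(\tau-\tau').
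\end{equation}
Solving \req{pattern} gives $j=(1+G)^{-1}(u+\xi)$. Hence $R=(1+G)^{-1}$ and $r=Ru-W\xi$, with $W=GR$. It follows that
\begin{align}
L&=R\,[n_p+n_sC+\sigma^2\delta]\,R^{\sf T},\label{L}\\
\sigma^2(\tau)&=\big[R(n_p+n_sC)R^{\sf T}\big](\tau,\tau)+\int^\tau\dd\tau'\,W(\tau,\tau')^2\sigma^2(\tau').\label{volt}
\end{align}
Only the first two moments of $\xi$ have entered. The thermal model thus obeys the same causal equations, with $2T$ in place of $\sigma^2$ on the right-hand sides. We conclude that \emph{the game has the same score process, and the same two-time correlations of returns, as the thermal model run at}
\begin{equation}\label{T}
T(\tau)=\tfrac12\sigma^2(\tau).
\end{equation}
The higher moments of returns differ, and are the subject of Sec.~IV.

The thermal model satisfies detailed balance. To see this, let $x^\mu$ be the discounted sum of past returns under pattern $\mu$, so that $\dot x^\mu=-\lambda x^\mu+j^\mu$. Up to a transient proportional to $e^{-\lambda\tau}$,
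\begin{equation}\label{yx}
y_i=-\theta-\frac1{\sqrt P}\sum_\mu a_i^\mu x^\mu .
\end{equation}
Define the energy
\begin{equation}\label{F}
F(x)=\frac\lambda2\sum_\mu(x^\mu)^2-\sum_\mu b^\mu x^\mu+\sum_iy_i\Theta(y_i).
\end{equation}
Then $\partial_\mu F=\lambda x^\mu-r^\mu$, and the thermal model is the Langevin equation $\dot x^\mu=-\partial_\mu F+\xi^\mu$. At constant $T$ its equilibrium measure is proportional to $e^{-F/T}$.

No ergodicity assumption is needed to reach this measure. Let $x$ run at temperature $T(\tau)$ and let $x'$ be in equilibrium at temperature $T$, both driven by the same Brownian motion. Since $F-\lambda|x|^2/2$ is convex, It\^o's formula gives, for $D=\ovl{\avg{(x-x')^2}}$,
\begin{equation}\label{contr}
\dot D\le-2\lambda D+2\big(\sqrt{T(\tau)}-\sqrt T\big)^2+O(e^{-\lambda\tau}),
\end{equation}
uniformly in $P$. So $D\to0$ whenever $T(\tau)\to T$. The equilibrium scores have a bounded density, given below, so a small $D$ means that few of the $n_i$ differ. The returns are then close in mean square too, because the matrix $a_i^\mu/\sqrt P$ has bounded norm.

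Let $\Sigma(T)$ be the equilibrium value of $\ovl{\avg{r^2}}$. By \req{contr} it is continuous in $T$. We have shown that every stationary state of the game satisfies
\begin{equation}\label{root}
\Sigma(T)=2T,\qquad\sigma^2=2T .
\end{equation}
Conversely, at a root of \req{root} the equilibrium kernels solve \req{agent}--\req{volt} with constant $\sigma^2$. Equation \req{volt} then gives $\int W^2<1$, so the Poisson-driven pattern has a stationary version with this variance. Stationary states are thus in one-to-one correspondence with the roots of \req{root}.

As a check, stationarity of $\ovl{\avg{x^2}}$ in the game itself gives $\ovl{\avg{x\,\partial F}}=\sigma^2/2$ at any finite $P$. This is equipartition at the temperature \req{T}.

\subsection{Static approach}

It remains to compute $Z=\int\dd x\,e^{-F/T}$. This is a convex perceptron model of the Shcherbina--Tirozzi type, for which replica symmetry is the correct ansatz; see \cite{ST,Tal,CCM} for rigorous treatments of this class.

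Introduce replicas with overlaps $Q_{ab}=\ovl{x_ax_b}$. The variables $y_{i,a}+\theta$ are Gaussian with covariance $Q_{ab}$. The average over $b^\mu$ gives $\exp(Pn_p\sum_{ab}Q_{ab}/2T^2)$, and the volume factor is $(\det Q)^{P/2}$. Setting $Q_{ab}=q+\Delta\delta_{ab}$ and sending the number of replicas to zero,
\begin{gather}
\frac{\ln Z}P=\mathop{\rm extr}_{q,\Delta}\Big\{\frac12\ln(2\pi e\Delta)+\frac q{2\Delta}-\frac{\lambda(q+\Delta)}{2T}+\frac{n_p\Delta}{2T^2}+n_s\avg\psi_z\Big\},\\
\psi=\ln\int\frac{\dd y}{\sqrt{2\pi\Delta}}\exp\Big[-\frac{(y-m)^2}{2\Delta}-\frac{y\Theta(y)}T\Big],\qquad m=\sqrt q\,z-\theta .\label{psi}
\end{gather}
Here $z$ is a standard Gaussian variable that labels the speculators.

The normalized integrand in \req{psi} is the score density $p(y|z)$. Let $f$ be its mass on $y>0$, which is the speculator's trading frequency. We have
\[
\partial_m\psi=-\frac fT,\qquad
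\partial_q\avg\psi_z=\tfrac12\avg{\partial_m^2\psi}_z,\qquad
\partial_\Delta\psi=\tfrac12\big[\partial_m^2\psi+(\partial_m\psi)^2\big].
\]
The saddle-point equations are therefore
\begin{equation}\label{saddle}
\Delta=\frac T{\lambda+K},\qquad q=\frac{n_p+n_sc}{(\lambda+K)^2},\qquad
K=n_s\avg{\partial_mf}_z,\qquad c=\avg{f^2}_z .
\end{equation}
We set $\chi=K/\lambda$. This is the integrated response $\int G$, because a constant field $h$ displaces a score by $h/\lambda$. Stationarity gives $\avg{r^\mu}=\lambda\avg{x^\mu}$, so $H=\lambda^2q$.

To obtain $\Sigma$, we integrate by parts twice in the Gibbs measure. Using $r^\mu=\lambda x^\mu-\partial_\mu F$ and $\partial_\mu r^\mu=-P^{-1}\sum_i\delta(y_i)$,
\begin{equation}\label{virial}
\ovl{\avg{xr}}=\lambda(q+\Delta)-T,\qquad
\Sigma=\lambda\,\ovl{\avg{xr}}+T\kappa,\qquad
\kappa\equiv n_s\avg{p(0|z)}_z .
\end{equation}
Shifting $y$ by $m$ in \req{psi} shows that $\partial_mf=p(0|z)-f(1-f)/T$. Hence
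\begin{equation}\label{kappa}
\kappa=K+\frac{n_s(\phi-c)}T .
\end{equation}
Combining \req{saddle}--\req{kappa} gives two forms of $\Sigma$:
\begin{equation}\label{Sigma}
\Sigma=H+T\Big(\kappa-\frac{\lambda\chi}{1+\chi}\Big)=H+n_s(\phi-c)+\frac{TK^2}{\lambda+K}.
\end{equation}

The frequency $f$ is explicit. Put $\omega=(\lambda+K)m$ and $g=\sqrt\Delta/T$. The variable $Y=y/\sqrt\Delta$ has weight $\exp[-Y^2/2+g\omega Y-gY\Theta(Y)]$. In terms of
\[
M(v)=\int_0^\infty\dd Y\,e^{-Y^2/2-vY}=\sqrt{\pi/2}\;e^{v^2/2}\,{\rm erfc}(v/\sqrt2),
\]
we find, at $T=\sigma^2/2$,
\begin{equation}\label{f}
f(\omega)=\frac{M(g-g\omega)}{M(g\omega)+M(g-g\omega)},\qquad
\omega=z\sqrt{n_p+n_sc}-\epsilon(1+\chi),\qquad
g^2=\frac2{\lambda(1+\chi)\sigma^2}.
\end{equation}
Equations \req{root}, \req{saddle} and \req{Sigma} now give our main result. \emph{For any $\lambda>0$, the stationary states of the on-line GCMG obey the following closed equations for $c$, $\chi$ and $\sigma^2$:}
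\begin{gather}
c=\avg{f(\omega)^2}_z,\label{main1}\\
\frac\chi{1+\chi}=n_s\avg{f'(\omega)}_z,\label{main2}\\
\sigma^2\Big[1-\frac{\lambda\chi^2}{2(1+\chi)}\Big]=H+n_s(\phi-c),\label{main3}
\end{gather}
\emph{where $H=(n_p+n_sc)/(1+\chi)^2$ and $\phi=\avg{f(\omega)}_z$.}

A stationary state always exists. The density $p(y|z)$ is a Gaussian of variance $\Delta$ times a log-concave function, so its variance is at most $\Delta$ \cite{BL}. Thus
\begin{equation}\label{cov}
\partial_mf=\frac{{\rm Cov}(n,y|z)}\Delta\le\frac1{2\sqrt\Delta}.
\end{equation}
The last term of \req{Sigma} equals $K^2\Delta$, which gives $\Sigma\le n_p+n_s+n_s^2/4$. So $\Sigma<2T$ at large $T$. In the other direction, either $K\ge2+\lambda$, and that term alone exceeds $2T$, or $H\ge n_p\lambda^2/(2+2\lambda)^2$. So $\Sigma>2T$ at small $T$, and \req{root} has a root.

\subsection{Long memory and frozen agents}

If $\lambda\to0$ with $\chi$ finite, then $g\to\infty$ and $f(\omega)$ tends to $\omega$ clipped to the interval $[0,1]$. Equations \req{main1}--\req{main3} then reduce to the known infinite-memory solution \cite{CM03,CDMP}. Finite memory rounds the two corners of the clipped function and adds the bracket in \req{main3}.

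For $\lambda>0$ we have $0<f<1$, which explains why no agent is frozen. As $\omega\to-\infty$, $\ln f\sim-g^2\omega^2/2$, and $f(1-\omega)=1-f(\omega)$. Since $\omega$ is Gaussian, the fraction of speculators with $\phi_i<\delta$ vanishes as $\delta^{\nu+o(1)}$ when $\delta\to0$, with
\begin{equation}
\nu=\frac1{g^2(n_p+n_sc)}=\frac{\lambda\sigma^2}{2H(1+\chi)} .
\end{equation}
The same holds for $1-\phi_i<\delta$. For long memory in a predictable market $\nu$ is small, so many agents are almost frozen. This is consistent with the very slow unfreezing reported in \cite{CDMP}.

\section{Stylized facts}

To find the distribution of returns we go back to the Poisson-driven pattern \req{pattern}, with the equilibrium kernels. Let $\tau_0=0>\tau_{-1}>\cdots$ be its occurrences, and $r_l$ and $u_l$ the values of $r$ and $u$ at these times. Then
\begin{equation}\label{rec}
r_l=u_l-\sum_{l'<l}G(\tau_l-\tau_{l'})\,r_{l'},
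\end{equation}
and $r_0$ has the law of $A/\sqrt P$.

The Langevin dynamics is reversible. Its relaxation rates are at least $\lambda$, because the Hessian of $F$ is at least $\lambda$ \cite{BE}. There is thus a positive measure $\rho$ such that
\begin{equation}\label{spec}
n_s[C(\tau)-c]=T\int_\lambda^\infty\rho(\dd\gamma)\,e^{-\gamma|\tau|}.
\end{equation}
By \req{kappa} its total mass is $\kappa-K>0$.

An impulse in $h_i$ displaces $y_i$ by $\delta y_i\propto e^{-\lambda\tau}$ at fixed $x$. This changes $n_i$ directly, and it also adds $n_i\,\delta y_i$ to $F$. The fluctuation-dissipation theorem gives the response to the second effect, so that
\[
G(\tau)=\kappa e^{-\lambda\tau}+\frac{n_s}T\int_0^\tau\dd\tau'\,\dot C(\tau')\,e^{-\lambda(\tau-\tau')} .
\]
This function is continuous, is $O(\tau e^{-\lambda\tau})$ at large $\tau$, and has the Laplace transform
\begin{equation}\label{Ghat}
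\hat G(s)=\frac1{s+\lambda}\Big[K+\int\rho(\dd\gamma)\frac s{s+\gamma}\Big].
\end{equation}

Since $G(0)=\kappa$, an immediate repetition of a pattern multiplies its return by $1-\kappa$. The agents' correction amplifies the return when $\kappa>2$. By \req{root} and \req{Sigma},
\begin{equation}\label{sum}
\kappa=2+\frac{\lambda\chi}{1+\chi}-\frac{2H}{\sigma^2}.
\end{equation}
We now show that $\kappa=2$ is the exact boundary between thin and fat tails.

\subsection{Thin tails for $\kappa<2$}

Let $\eta=\lambda K/\kappa$, which lies in $(0,\lambda)$. Put $s=-\eta+\ii\Omega$, $\lambda'=\lambda-\eta$ and $\gamma'=\gamma-\eta\ge\lambda'$. Then
\[
{\rm Re}\frac s{(s+\lambda)(s+\gamma)}
=\frac{\Omega^2(\lambda'+\gamma'+\eta)-\eta\lambda'\gamma'}{(\lambda'^2+\Omega^2)(\gamma'^2+\Omega^2)}
\ge-\frac\eta{\lambda'^2+\Omega^2}.
\]
Equation \req{Ghat} gives
\[
{\rm Re}\,\hat G(s)\ge\frac{K\lambda'-\eta(\kappa-K)}{\lambda'^2+\Omega^2}=0 .
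\]
Hence $\tilde G(\tau)=e^{\eta|\tau|}G(|\tau|)$ is a positive definite function.

Set $\tilde r_l=e^{\eta\tau_l}r_l$ and $\tilde u_l=e^{\eta\tau_l}u_l$. Multiply \req{rec} by $e^{2\eta\tau_l}r_l$ and sum over $l\le0$. The sums converge absolutely because $\avg{|r|}$ is finite, and we obtain
\[
\sum_l\tilde u_l\tilde r_l=\Big(1-\frac\kappa2\Big)\sum_l\tilde r_l^2+\frac12\sum_{l,l'}\tilde G(\tau_l-\tau_{l'})\,\tilde r_l\tilde r_{l'} .
\]
The last term is non-negative. By the Cauchy--Schwarz inequality, $|r_0|\le\|\tilde r\|\le\|\tilde u\|/(1-\kappa/2)$.

Let $V=\avg{u^2}$ and $E=\sum_le^{2\eta\tau_l}$. For given occurrence times, Jensen's inequality bounds the mean of $\exp(\|\tilde u\|^2/4VE)$ by $\sqrt2$. For any $v>0$ we have $v\|\tilde u\|\le\|\tilde u\|^2/4VE+v^2VE$, so
\[
\avg{e^{v\|\tilde u\|}}\le\sqrt2\,\avg{e^{v^2VE}}
=\sqrt2\,\exp\Big\{v^2V+\int_0^\infty\dd\tau\,\big[\exp(v^2Ve^{-2\eta\tau})-1\big]\Big\}<\infty .
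\]
The tails of the returns therefore decay faster than any exponential.

\subsection{Power-law tails for $\kappa>2$}

Fix $B$ with $1<B<\kappa-1$, and set $\varepsilon_0=(\kappa-1-B)(B-1)/B$. As $G$ is uniformly continuous, there is a $\delta>0$ such that $G$ varies by at most $\varepsilon_0$ on any interval of length $2\delta$. Consider the event that the last $k+1$ gaps between occurrences all lie in $[\delta,2\delta]$. Its probability is $p_\delta^{k+1}$, with $p_\delta=e^{-\delta}-e^{-2\delta}$.

Let $d_l=\partial r_l/\partial u_{-k}$. On this event $d_{-k}=1$ and $|d_{-k+1}|\ge\kappa-\varepsilon_0\ge B$. For $l>-k$, subtracting consecutive equations \req{rec} gives
\[
d_{l+1}=[1-G(\tau_{l+1}-\tau_l)]\,d_l-\sum_{-k\le l'<l}\big[G(\tau_{l+1}-\tau_{l'})-G(\tau_l-\tau_{l'})\big]d_{l'} .
\]
If $|d|$ has grown by a factor of at least $B$ at each earlier step, then
\[
|d_{l+1}|\ge\Big(\kappa-1-\varepsilon_0-\frac{\varepsilon_0}{B-1}\Big)|d_l|=B|d_l| .
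\]
By induction, $|d_0|\ge B^k$.

By \req{spec}, $u$ is a static Gaussian variable plus a superposition of independent Ornstein--Uhlenbeck processes. Take such a process with unit variance and rate $\gamma$. Given its values at all times at distance $\delta$ or more, it has conditional variance $\tanh(\gamma\delta)$. So, given the times and all the other $u_l$, the variance of $u_{-k}$ is at least $V_0=T(\kappa-K)\tanh(\lambda\delta)$.

Under this conditioning $r_0$ is Gaussian with variance at least $V_0B^{2k}$. Whatever its mean, it exceeds $\sqrt{V_0}B^k$ in modulus with probability above $0.3$. This holds for every $k$. Together with Chebyshev's inequality, it gives for large $X$
\begin{equation}
{\rm const}\cdot X^{-\beta}\le{\rm Prob}(|r_0|>X)\le\sigma^2X^{-2},\qquad
\beta=\frac{\ln(1/p_\delta)}{\ln B}.
\end{equation}
The tail lies between two power laws, and all high moments diverge.

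In view of \req{sum}, \emph{the returns of the infinite system have power-law tails, in this sense, when}
\begin{equation}\label{crit}
\frac H{\sigma^2}<\frac{\lambda\chi}{2(1+\chi)},
\end{equation}
\emph{and decay faster than exponentially when the inequality is reversed.} The condition cannot hold at $\lambda=0$, where fat tails require a signal-to-noise ratio $H/\sigma^2$ of order $P^{-1/2}$ \cite{CM03}. Finite memory replaces this vanishing threshold by a finite one. The large returns constructed above come in bursts tied to a single pattern, as was seen in \cite{CDM04,CDMP}.

\section{Coexisting stationary states}

Fix $\epsilon>0$ and $n_p$, and consider a crowded market with long memory:
\begin{equation}
\lambda\to0,\qquad\Lambda=\frac{\lambda n_s}\epsilon=\frac{n_s}\theta\ \text{ fixed}.
\end{equation}
We locate roots of \req{root} from the sign of $\Sigma(T)-2T$, which is positive at small $T$ and negative at large $T$. We write $Q=\ovl{\avg{x^2}}$, equal to $q+\Delta$ in equilibrium.

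\subsection{Quiet state}

Equations \req{r} and \req{yx} give
\begin{equation}\label{xr}
\ovl{xr}=\ovl{bx}-\frac1P\sum_in_i(y_i+\theta).
\end{equation}
Active agents have $y_i>0$. With \req{virial}, this implies $\theta\nact\le\sqrt{n_pQ}-\lambda Q+T$. Maximizing over $Q$,
\begin{equation}\label{nact}
\nact\le\frac{n_p/4+\lambda T}\epsilon .
\end{equation}

To bound $\chi$, let $U=\sqrt q\,z+y-\avg{y|z}$. Since $\avg{y|z}=m-f\Delta/T$, we have $U>\theta$ whenever $n=1$. Integration by parts in $z$, together with \req{cov}, gives $n_s\avg{nU}=KQ$. The variance bound used in \req{cov} holds under any exponential tilt of $y$, so $\avg{e^{vU}}\le e^{v^2Q/2}$. Jensen's inequality on the event $n=1$ gives $\phi\exp(v\avg{nU}/\phi)\le e^{v^2Q/2}$. Optimizing over $v$,
\[
\theta\le\frac{KQ}{\nact}\le\sqrt{2Q\ln(1/\phi)} .
\]
Square the second inequality and use the first to get
\begin{equation}\label{chib}
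\chi\le\frac{2\nact}\epsilon\ln\frac{n_s}{\nact}.
\end{equation}

For bounded $T$, \req{nact} and \req{chib} give $\chi=O(\ln\lambda^{-1})$. Then \req{Sigma} yields
\[
\Sigma\le n_p+\nact+T\lambda\chi\le T_1+o(1),\qquad T_1=n_p\Big(1+\frac1{4\epsilon}\Big).
\]
So $\Sigma(T_1)<2T_1$, and there is a root below $T_1$. In this quiet state $\sigma^2=O(1)$, and only a fraction $O(\lambda)$ of the speculators is active. Its tails are thin, because $H\ge n_p/(1+\chi)^2\gg\lambda$.

\subsection{Turbulent states}

Now take $T=\hat T\theta^2$ with $\hat T$ fixed, and put $w=\theta/\sqrt\Delta$. Equations \req{saddle} read
\[
\lambda+K=\hat Tw^2,\qquad K=\Lambda wI,\qquad I=\avg{\sqrt\Delta\,\partial_mf}_z\le\tfrac12 .
\]
Hence $\hat Tw=\Lambda I+\lambda/w$, where $\lambda/w\le(\lambda\hat T)^{1/2}$. In particular $w$ is bounded. Moreover,
\[
g^2\le\frac1{\lambda T}\to0,\qquad
\frac q\Delta=\frac{n_p+n_sc}{T(\lambda+K)}=\frac{O(\lambda)}{\lambda+K}=O(1).
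\]
As $g\to0$, $\sqrt\Delta\,\partial_mf$ tends to $\varphi(z\sqrt{q/\Delta}-w)$, where $\varphi$ is the standard normal density. So $I$ stays away from zero, and therefore so do $w$ and $K$. This forces $q/\Delta\to0$ and $I\to\varphi(w)$. Using \req{Sigma}, in the limit
\begin{equation}
\hat Tw=\Lambda\varphi(w),\qquad\frac\Sigma T=K=\Lambda w\varphi(w).
\end{equation}

The first relation maps $\hat T\in(0,\infty)$ monotonically onto $w\in(0,\infty)$. The function $w\varphi(w)$ has a single maximum, equal to $(2\pi e)^{-1/2}$, at $w=1$. Thus $\Sigma/T$ crosses $2$ twice on this scale if
\begin{equation}\label{thr}
\frac{\lambda n_s}\epsilon>2\sqrt{2\pi e}\simeq8.27,
\end{equation}
and stays below $2$ if the inequality is reversed. The two additional states have
\begin{equation}
\sigma^2\simeq\frac{4\epsilon^2}{\lambda^2w^2},\qquad\Lambda w\varphi(w)=2 .
\end{equation}
In both, $K\to2$ and $H/\sigma^2=O(\lambda^3)$, so \req{crit} holds. \emph{Above the threshold \req{thr}, and for small enough $\lambda$, a quiet state with thin tails coexists with two turbulent states with power-law tails.}

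The dynamics cannot carry the more volatile state to the quiet one. Out of equilibrium, once the initial scores are forgotten, the thermal model with \req{T} obeys $\dot Q=-2\lambda Q+2\ovl{\avg{xr}}+\sigma^2$. Put $\tilde K=-\ovl{\avg{xr}}/Q$. The Cauchy--Schwarz inequality gives $\sigma^2\ge\tilde K^2Q$, so
\[
\dot Q\ge(\tilde K^2-2\tilde K-2\lambda)\,Q .
\]
When $Q=\theta^2$, the numbers $v_i=(y_i+\theta)/\theta$ are the projections of the strategies on a unit vector. By \req{xr},
\[
\tilde K=\frac\Lambda{N_s}\sum_iv_i\Theta(v_i-1)+O(\lambda).
\]
The strategies may be taken Gaussian, since only their variance entered Sec.~III. As $N_s/P\to\infty$, the empirical distribution of the $v_i$ tends to the standard normal one, uniformly in the unit vector \cite{VC}. Hence $\tilde K\ge\Lambda\varphi(1)-o(1)$, and \req{thr} makes $\dot Q$ positive.

The region $Q>\theta^2$ is therefore never left. It contains the turbulent state with $w<1$. It does not contain the quiet state, because more than $15\%$ of the speculators are active throughout this region. Ergodicity is thus broken at $\lambda>0$ when $P\to\infty$ is taken first, although each finite game may well be ergodic.

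A discontinuous onset of large fluctuations with discounting was also found in the two-type model of \cite{CDM08}. For $\epsilon=0.01$ and $n_s$ between $20$ and $40$, the threshold \req{thr} lies between $\lambda\simeq0.004$ and $0.002$. This is of the order of the value $\lambda^*\simeq0.001$ beyond which the return distribution changes shape in \cite{CDMP}. Those runs used $P=20$, so only orders of magnitude can be compared.

\section{Conclusions}

In the thermodynamic limit, the scores of the on-line GCMG with finite memory behave as in an equilibrium system with the energy \req{F}, at temperature $\sigma^2/2$. Its stationary states are given by Eqs.~\req{main1}--\req{main3}. The solution accounts for the absence of frozen agents, decides when returns have power-law tails, and reveals the coexistence of quiet and turbulent markets.

Some questions remain. We have not shown that $\sigma^2(\tau)$ converges from every initial condition, nor determined the linear stability of each state. The tail exponent is only bounded, and the marginal case $\kappa=2$ is not covered. The batch game lacks the sampling noise on which \req{T} rests, and is not solved here.

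\appendix
\section{Original MG with $\lambda>0$}

In the original game, $N=P/\alpha$ agents each hold two strategies $a_{i,1}$ and $a_{i,2}$ and play the one with the higher score. A score is multiplied by $1-\lambda/P$ and lowered by $a_{i,s}^{\mu(t)}A(t)$ at each step. Let $y_i$ be the difference of the two scores divided by $P$, and set
\[
n_i={\rm sgn}\,y_i,\qquad a_i^\mu=\frac{a_{i,1}^\mu-a_{i,2}^\mu}{\sqrt2},\qquad
b^\mu=\sum_i\frac{a_{i,1}^\mu+a_{i,2}^\mu}{\sqrt{2P}},\qquad A=\sqrt{P/2}\;r .
\]
Then \req{r} and \req{dyn} hold with $\epsilon=0$ and $n_s=n_p=1/\alpha$. The $a_i^\mu$ have unit variance and are uncorrelated with $b^\mu$, which is all that the disorder average uses.

Secs.~III and IV therefore apply with three changes: $y\Theta(y)$ becomes $|y|$, $\phi-c$ becomes $1-c$, and $\kappa=2n_s\avg{p(0|z)}_z$. The mean of $n$ is now
\begin{equation}
f(\omega)=\frac{M(g-g\omega)-M(g+g\omega)}{M(g-g\omega)+M(g+g\omega)},\qquad
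\omega=z\sqrt{\frac{1+c}\alpha}.
\end{equation}
The stationary states obey
\begin{gather}
c=\avg{f^2}_z,\qquad\frac{\alpha\chi}{1+\chi}=\avg{f'}_z,\qquad
\lambda g^2\frac{\avg{A^2}}N=\frac\alpha{1+\chi},\label{mg1}\\
\frac{\avg{A^2}}N=\frac{1+c}{2(1+\chi)^2}+\frac{1-c}2+\frac{\alpha\chi^2}{2g^2(1+\chi)^2}.\label{mg2}
\end{gather}

Consider $\lambda\to0$. If $g\to\infty$, $f$ becomes $\omega$ clipped to $[-1,1]$ and we recover the equations of \cite{CMZ}. These allow $\chi/(1+\chi)\le1$ only for $\alpha\ge\alpha_c=0.3374\ldots$ In the symmetric phase $\alpha<\alpha_c$, $g$ must therefore stay bounded. Equations \req{mg1} and \req{mg2} give $\alpha/(1+\chi)\le\lambda(g^2+\alpha/2)$, so $\chi$ diverges at least as $1/\lambda$. Also $g$ stays away from zero, since $f'\le g$. In the limit,
\begin{equation}\label{sym}
c=\avg{f^2}_z,\qquad\avg{f'}_z=\alpha,\qquad
\frac{\avg{A^2}}N=\frac{1-c}2+\frac\alpha{2g^2}.
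\end{equation}
The first two equations are to be solved for $c$ and $g$. The third is then the volatility selected by a long but finite memory throughout the symmetric phase. Since $H=O(\lambda^2)$, condition \req{crit} holds there for all small $\lambda>0$, so the original game also has power-law returns.

For small $\alpha$, integration by parts turns the second equation of \req{sym} into $\avg{zf}_z=\sqrt{\alpha(1+c)}$. Hence $g\omega$ and $g$ are small, and $c=O(\alpha)$. We use
\[
\frac{f'}g=\frac2{M(g-g\omega)+M(g+g\omega)}-g(1-f^2),\qquad
M(v)=\sqrt{\frac\pi2}\Big(1+\frac{v^2}2\Big)-v+O(v^3).
\]
These give $\alpha/g=\sqrt{2/\pi}\,[1+(1-3\pi/4)\alpha+O(\alpha^2)]$, and so
\begin{equation}
\frac{\avg{A^2}}N=\frac1{\pi\alpha}+\frac2\pi-1+O(\alpha).
\end{equation}
The leading term has the $1/\alpha$ scaling known for the high-volatility branch at $\lambda=0$ \cite{HC}.

\end{document}
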